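\documentclass[11pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newenvironment{proof}{\noindent {\em Proof.}}{\hfill q.e.d.\medskip}
\numberwithin{pro}{section}\numberwithin{lem}{section}
\numberwithin{dfn}{section}\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\stated}[2]{\vskip 10pt\noindent{\bf #1}\hskip 5pt{\it #2}\vskip 10pt}

\begin{document}
\title{Blow-up Rates for the Mean Curvature Flow\\ of Surfaces in Einstein Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose a compact symplectic surface moving by mean curvature in a K\"ahler-Einstein four-manifold forms a singularity of Gaussian density $\Theta$ at time $T$. By a theorem of Wang, $(T-t)|A|^2$ is unbounded. We prove a quantitative alternative. Let $\tau=-\log(T-t)$. Along a sequence of times, either $(T-t)|H|^2$ and $(T-t)|A|^2$ both reach $(1-o(1))\log\tau$, or $(T-t)|A|^2$ reaches $\exp\big((2\sin\frac{\pi}{2\Theta}-o(1))\sqrt\tau\big)$. No assumption is made on the tangent flow. The second constant is optimal for $\Theta=2$. The same alternative holds for Lagrangian surfaces whose angle is bounded near the singular point, and in that class the first constant is optimal as well.
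\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a K\"ahler-Einstein manifold of real dimension four and $\Sigma$ a closed oriented surface. A family of immersions $F:\Sigma\times[0,T)\to M$ is a mean curvature flow if
\[\frac{dF}{dt}=H.\]
We write $\Sigma_t$ for the surface at time $t$ and $A$ for its second fundamental form. The surface is symplectic if $*\omega>0$. The flow is a natural way to move such a surface toward a holomorphic curve, and its singularities are the obstacle.

Wang \cite[Theorem A]{wa} proved that the flow preserves the symplectic condition and that $(T-t)|A|^2$ cannot stay bounded at a finite singular time $T$; see also Chen and Li \cite{cl1}. The tangent flows are unions of planes \cite{cl2}, possibly with multiplicity. Neves \cite{ne} excluded type I singularities for Lagrangians of zero Maslov class. These results rest on compactness and give no rate.

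Finer information is available for particular Lagrangian singularities. Neck pinches, where the tangent flow is a pair of transverse planes, are studied in \cite{lss,lo2,sz}. Lotay and Oliveira \cite{lo3} show that $H$ blows up at a nondegenerate neck pinch and estimate its rate. Stolarski and Su \cite{ss} construct flows with power rates in dimension at least three, and Lee and Tsai \cite{lt} estimate the rate for a family of infinite time singularities.

This article asks how slowly an arbitrary singularity can form. We call $(y_0,T)$, $T<\infty$, a singular point if $|A|$ is unbounded in every neighborhood of $y_0$. Its Gaussian density, counted with multiplicity, is denoted by $\Theta$. Throughout,
\[\tau=\log\frac1{T-t}.\]

\stated{Theorem A}{Let $\Sigma_t$ be the mean curvature flow of a closed symplectic surface in a four-dimensional K\"ahler-Einstein manifold. Let $(y_0,T)$ be a singular point and $B$ any neighborhood of $y_0$. Then at least one of the following holds:
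\begin{align}
\limsup_{t\to T}\ \frac{T-t}{\log\tau}\,\sup_{\Sigma_t\cap B}\min\{|H|^2,|A|^2\}&\ \ge\ 1,\label{alt1}\\
\limsup_{t\to T}\ \frac1{\sqrt\tau}\,\log\Big((T-t)\sup_{\Sigma_t\cap B}|A|^2\Big)&\ \ge\ 2\sin\frac{\pi}{2\Theta}.\label{alt2}
\end{align}}

Either alternative gives $\limsup\,(T-t)\sup|A|^2/\log\tau\ge1$, which contains Wang's exclusion of type I singularities. The main point is the gap between the two. If the mean curvature stays below the threshold in (\ref{alt1}), for instance if $(T-t)|H|^2$ is bounded, then $(T-t)|A|^2$ must become exponentially large in $\sqrt\tau$. The same proof applies to Lagrangian surfaces.

\stated{Theorem B}{The conclusion of Theorem A holds for the mean curvature flow of a closed Lagrangian surface in a Calabi-Yau four-manifold, provided the Lagrangian angle has a bounded continuous real branch near $(y_0,T)$. In particular it holds in the zero Maslov class.}

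Neither threshold in Theorem B can be raised in general, nor can the second one in Theorem A.

\stated{Theorem C}{There is a flow of embedded symplectic spheres in a complete Ricci-flat K\"ahler four-manifold with one singular point, of density $\Theta=2$, such that
\[(T-t)\max|H|^2\to0,\qquad \frac1{\sqrt\tau}\log\big((T-t)\max|A|^2\big)\to\sqrt2 .\]
It satisfies the assumption of Theorem B for another complex structure. There is also a flow as in Theorem B for which (\ref{alt2}) fails and equality holds in (\ref{alt1}).}

The first flow is a circle invariant neck pinch of the kind found in \cite{lo2}. We compute its rate, which agrees with that of Herrero and Vel\'azquez \cite{hv} for the Keller-Segel system. The second comes from the cusps of Angenent and Vel\'azquez \cite{av}. We do not construct a symplectic flow with equality in (\ref{alt1}), and we do not determine the best constant in (\ref{alt2}) when $\Theta\ge3$.

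The proof compares two monotone quantities of the rescaled flow, the excess of Gaussian area and the variance of the Gauss map. Their sum is the analogue of the excess used for two transverse planes in \cite{lss}, and we use a quotient of them as a frequency function. If both alternatives fail, the sheets of the surface exchange energy through necks at the origin, like the vertices of an electrical network. The slowest network on $m$ vertices is a path, with spectral gap $4\sin^2\frac\pi{2m}$. Even this forces a decay too fast for the assumed curvature bound.

The article is organized as follows. \S2 derives the equations for the Gauss map and \S3 proves four estimates for a fixed surface. \S4 isolates a part of the flow that carries the singularity. \S5 compares the monotone quantities. \S6 finds their rate of decay and proves Theorems A and B. Theorem C is proved in \S7.

\section{Evolution equations of the Gauss map}

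In this section and the next, $S$ is an oriented surface properly immersed in $\R^4$, with position vector $x=x^T+x^\perp$. Subsets of $\R^4$ are identified with their preimages in $S$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

Let $\omega_1,\omega_2,\omega_3$ be the standard self-dual forms and $J_1,J_2,J_3$ their complex structures. For $e\in\R^3$ put $\omega_e=\sum e_a\omega_a$ and $J_e=\sum e_aJ_a$, so that $|J_eX|=|e||X|$. The Gauss map is
\[\gamma=(*\omega_1,*\omega_2,*\omega_3):S\to S^2.\]
The tangent plane is a complex line for $J_\gamma$.

In an adapted frame, the components of $\nabla_k\gamma$ are $a_k=h_{31k}-h_{42k}$ and $b_k=h_{32k}+h_{41k}$, while $H=(a_1+b_2)e_3+(b_1-a_2)e_4$. For a suitable orientation of $S^2$ this gives
\begin{equation}\label{jac}
|H|^2=|\nabla\gamma|^2+2\Jac\gamma\le2|\nabla\gamma|^2 .
\end{equation}
By \cite[Proposition 4.1]{wa}, along the mean curvature flow in $\R^4$,
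\begin{equation}\label{heat}
\frac{d}{dt}\gamma=\Delta\gamma+|\nabla\gamma|^2\gamma .
\end{equation}
We use the notation
\[\rho=\frac{e^{-|x|^2/4}}{4\pi},\quad\|f\|^2=\int|f|^2\rho,\quad\phi=H+\frac{x^\perp}2,\quad Q=|\nabla\gamma|^2+|x^\perp|^2 .\]
By (\ref{jac}), $Q\asymp|\nabla\gamma|^2+|\phi|^2$. The first inequality below is a variant of one of Ecker \cite{ec}.

\begin{lem}\label{flux}
For every compactly supported Lipschitz map $\psi:S\to\R^3$,
\begin{equation}\label{moment}
\big\||x|\psi\big\|\le2\|\psi\|+4\|\nabla\psi\|+2\sup|\psi|\,\|\phi\|,
\end{equation}
\begin{equation}\label{fl}
\begin{split}
\int\nabla\gamma\cdot\nabla\psi\,\rho\le{}&\|\phi\|\big(\|\psi\|+C\|\nabla\psi\|+\sup|\psi|\,\|\phi\|\big)\\
&+C\sup|\gamma\cdot\psi|\int Q\rho .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We have $\operatorname{div}(\rho x^T)=(2+\phi\cdot x-\frac12|x|^2)\rho$. Multiply by $|\psi|^2$, integrate by parts and apply the Schwarz inequality to get (\ref{moment}).

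A normal variation $X$ changes $\omega_a|_S$ by $d(\iota_X\omega_a)$. It therefore changes $\gamma_a$ by $*d(\iota_X\omega_a)+(X\cdot H)\gamma_a$. For $X=H$ this variation is (\ref{heat}). For $X=x^\perp$ it is $-\nabla_{x^T}\gamma$, because dilations preserve $\gamma$. Hence
\[\rho^{-1}\operatorname{div}(\rho\nabla\gamma_a)+|\nabla\gamma|^2\gamma_a=*d(\iota_\phi\omega_a)+(\phi\cdot H)\gamma_a .\]
Multiply by $\psi_a\rho$, sum and integrate by parts. Since $\omega_\psi$ has comass $|\psi|$, the first term on the right contributes at most $\int(\frac12|x||\psi|+C|\nabla\psi|)|\phi|\rho$ in absolute value. Now use (\ref{moment}).
\end{proof}

The symplectic and Lagrangian conditions enter only through the following notion.

\begin{dfn}
An admissible domain is a compact convex domain $\Omega\subset\R^2$ with an immersion into $S^2$ and a smooth function $\Phi_v(u)$ of $(u,v)\in\Omega\times\Omega$, such that $\Phi_v(u)\asymp|u-v|^2$ and $\Hess\Phi_v$ is positive definite for the metric induced from $S^2$.
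\end{dfn}

\begin{lem}\label{adm}
The cap $\{\gamma_1\ge\delta\}$, $0<\delta<1$, is admissible in the coordinate $u=(\gamma_2,\gamma_3)/\gamma_1$. For each $\Lambda$, the rectangle $[-\Lambda,\Lambda]\times[-\eps,\eps]$ in longitude and latitude is admissible if $\eps$ is small.
\end{lem}

\begin{proof}
On the cap let $f=|u-v|^2$ and $\Phi_v=e^f-1$. Along a geodesic, $u''=-2(\gamma_1'/\gamma_1)u'$. Also $|\gamma_1'/\gamma_1|\le|u'|/2$, since $\gamma_1=(1+|u|^2)^{-1/2}$. Thus
\[e^{-f}\Phi_v''\ge2|u'|^2-|u'||f'|+(f')^2\ge|u'|^2.\]
On the rectangle both coordinates have Hessian $O(\eps)$, and $\Phi_v=|u-v|^2$ works.
\end{proof}

\section{Surfaces in four-dimensional spaces}

We now assume that $\area B_r(y)\le Cr^2$ for all balls and that $\gamma$ lifts to a map $u$ into an admissible domain. Constants depend only on these data. We first show that the Gaussian area is an integer up to a quadratic error.

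\begin{lem}\label{quant}
There is an integer $j$ such that $|\int\rho-j|\le C\int Q\rho$ and, for $0<\sigma\le\frac12$,
\begin{equation}\label{excess}
\int\rho-j\le\frac12\int_{B_\sigma}|H|^2\rho+C\int_{B_{1/\sigma}\setminus B_\sigma}Q\rho+C\sigma^2\int Q\rho .
\end{equation}
\end{lem}

\begin{proof}
By the coarea formula there is a regular value $s\in[1,2]$ of $|x|$ such that $\partial B_s$ has length at most $C$ and $\int_{\partial B_s}Q\le C\int_{B_2\setminus B_1}Q$. Let $\Gamma$ be a component of $\partial B_s$, let $q=\int_\Gamma Q$, and let $e$ be a value of $\gamma$ on $\Gamma$. Then $|\gamma-e|^2\le Cq$ on $\Gamma$. The unit tangent of $\Gamma$ is $J_\gamma\nu$, where $\nu=x^T/|x^T|$. Since $J_\gamma J_e=-\gamma\cdot e\pm J_{\gamma\times e}$,
\[\langle J_ex,J_\gamma\nu\rangle=|x^T|+O(|\gamma-e|^2+|x^\perp|^2).\]
Moreover $|J_\gamma\nu-J_ex/s|\le|\gamma-e|+2|x^\perp|$. So the Hopf fibration of $J_e$ maps $\Gamma$ to a closed curve of length $O(\sqrt q)$, whose holonomy is $O(q)$. The connection form is $s^{-2}\langle J_ex,dx\rangle$. Therefore $(2\pi s^2)^{-1}\int_\Gamma|x^T|$ is within $Cq$ of an integer. Let $j$ be the sum of these integers over all components.

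Write $r=|x|$. Let $g(r)=(1-e^{-r^2/4})/(2\pi r^2)$ for $r<s$ and $g(r)=-e^{-r^2/4}/(2\pi r^2)$ for $r>s$. In both ranges $2g+rg'=\rho$. The divergence theorem for $gx^T$ gives
\[\int\rho=\frac1{2\pi s^2}\int_{\partial B_s}|x^T|+\int\Big(\frac{g'}r|x^\perp|^2-gH\cdot x^\perp\Big).\]
The last integrand is bounded in absolute value by $CQ\rho/(1+r^2)$. In $B_\sigma$ it equals
\[\big(-\tfrac18|x^\perp|^2-\tfrac12H\cdot x^\perp+O(\sigma^2Q)\big)\rho\le\big(\tfrac12|H|^2+C\sigma^2Q\big)\rho .\]
Both assertions follow.
\end{proof}

The next lemma is an iteration in the manner of De Giorgi.

\begin{lem}\label{growth}
There is $c_0\in(0,1)$ with the following property. Suppose $\int_{B_1(y)}|H|^2\le c_0$, $f$ is Lipschitz, and $s=2^nr\le1$. If $\{f\le0\}\cap B_r(y)$ has area at least $c_0r^2$, then $\{f\le\ell\}\cap B_s(y)$ has area at least $c_0s^2$, where $\ell^2=Cn\int_{B_s(y)}|\nabla f|^2$.
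\end{lem}

\begin{proof}
For small $c_0$, the Michael-Simon inequality \cite{ms} gives $(\int g^2)^{1/2}\le C\int|\nabla g|$ for $g$ supported in $B_1(y)$. Let $r_i=2^ir$ and $\ell_0=0$. Let $\ell_{i+1}$ be the least number not below $\ell_i$ for which $\{f\le\ell_{i+1}\}\cap B_{r_{i+1}}(y)$ has area at least $4c_0r_i^2$. It exists, since the inequality applied to a cut-off function $\chi$ between the two balls gives $\area B_{r_{i+1}}(y)\ge c\sqrt{c_0}\,r_i^2$.

Suppose $\ell_{i+1}>\ell_i$. Then $\{f<\ell_{i+1}\}\cap B_{r_{i+1}}(y)$ has area at most $4c_0r_i^2$. Take $g=\chi\min\{1,(\ell_{i+1}-f)_+/(\ell_{i+1}-\ell_i)\}$. We obtain
\[\sqrt{c_0}\,r_i\le Cc_0r_i+\frac{C\sqrt{c_0}\,r_i}{\ell_{i+1}-\ell_i}\Big(\int_{B_s(y)\cap\{\ell_i<f<\ell_{i+1}\}}|\nabla f|^2\Big)^{1/2}.\]
The first term on the right is absorbed if $c_0$ is small. Sum the resulting bounds for $\ell_{i+1}-\ell_i$ and use the Schwarz inequality.
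\end{proof}

\begin{lem}\label{stokes}
Let $w$ map $B_{2r}(y)$ smoothly into a compact convex plane domain carrying a fixed smooth two-form $\alpha$. For some $s\in[r,2r]$,
\[\Big|\int_{B_s(y)}w^*\alpha\Big|\le C\int_{B_{2r}(y)\setminus B_r(y)}|\nabla w|^2 .\]
\end{lem}

\begin{proof}
The integral of a primitive of $\alpha$ over a closed curve is at most $C$ times the square of its length. So the left side is at most $C(\int_{\partial B_s(y)}|\nabla w|)^2$. Choose $s$ by the coarea formula and use the area bound.
\end{proof}

Finally, away from the origin the energy of $\gamma$ cannot concentrate by more than $\phi$ allows.

\begin{lem}\label{morrey}
There is $\beta_0>0$ with the following property. Suppose $\sigma\le\min\{1,|y|\}$ and $|\gamma-e|\le\zeta$ on $B_1(y)$ for some $e\in S^2$. Then for $r\le\sigma/4$,
\[\int_{B_r(y)}|\nabla\gamma|^2\le C\int_{B_1(y)}|\phi|^2+C\Big(\frac r\sigma\Big)^{\beta_0}\Big(\int_{B_1(y)}Q+|y|^2\zeta^2\Big).\]
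\end{lem}

\begin{proof}
Call the last bracket $Y$. Let $\pi:\R^4\setminus\{0\}\to\mathbb{CP}^1$ be the Hopf map of $J_e$. On $B_{\sigma/4}(y)$ it takes values in a hemisphere, and $|x|\asymp|y|$. An oriented tangent frame satisfies $|e_2-J_ee_1|\le\zeta$. Since $d\pi$ is complex linear,
\[|\nabla\pi|^2\le2\Jac\pi+\zeta^2/|x|^2 .\]
The distance from $x$ to the complex line through $e_i$ is $|x|^2|d\pi(e_i)|$. Hence
\begin{equation}\label{hopf}
\big||x^\perp|-|x|^2|d\pi(e_i)|\big|\le C|x|\zeta .
\end{equation}
By Lemma \ref{stokes}, the function $z(r)=\int_{B_r(y)}|\nabla\pi|^2$ satisfies $z(r)\le C(z(2r)-z(r))+C\zeta^2r^2/|y|^2$. Thus $z(r)\le\theta z(2r)+C\zeta^2r^2/|y|^2$ with $\theta<1$. Iteration and (\ref{hopf}) give $\int_{B_r(y)}|x^\perp|^2\le C(r/\sigma)^\beta Y$ for some $\beta>0$.

In the same way, (\ref{jac}) and Lemma \ref{stokes} for $u$ give
\[\int_{B_r(y)}|\nabla\gamma|^2\le\theta\int_{B_{2r}(y)}|\nabla\gamma|^2+C\int_{B_{2r}(y)}(|\phi|^2+|x^\perp|^2).\]
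A second iteration proves the lemma.
\end{proof}

\section{Localization of singularities}

Theorems A and B will follow from one proposition.

\begin{pro}\label{main}
Let $(y_0,T)$ be a singular point of the mean curvature flow of a closed oriented surface in a Riemannian four-manifold. Suppose that near $(y_0,T)$ the Euclidean Gauss map, taken in normal coordinates at $y_0$, lifts continuously to a map $u$ into an admissible domain. Then (\ref{alt1}) or (\ref{alt2}) holds.
\end{pro}

The proof ends in \S6. Assume that both alternatives fail. There are then $0<h_0<h<1$ and $0<k<\sin\frac\pi{2\Theta}$ such that, near $(y_0,T)$,
\begin{equation}\label{hyp}
(T-t)\min\{|H|^2,|A|^2\}\le h_0\log\tau,\qquad(T-t)|A|^2\le K^2 .
\end{equation}
Here and below,
\[K=e^{k\sqrt\tau},\qquad R=2\sqrt{h\log\tau},\]
and all statements are for large $\tau$.

A {\em piece} is an open and closed subset $S$ of
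\[\{(p,t):t_0\le t<T,\ \dist(F(p,t),y_0)<r_0\}\]
for some $t_0<T$ and $r_0>0$. It is a properly immersed flow in a ball. Huisken's monotonicity formula \cite{hu}, localized and adapted to $M$ as in \cite[\S5]{wa}, bounds its area ratios near $y_0$ and defines its density $\Theta(S)\le\Theta$ at $(y_0,T)$. We call $S$ singular if $|A|$ is unbounded on it in every neighborhood of $y_0$. By White's regularity theorem \cite{wh2}, a singular piece has $\Theta(S)>1$.

Let $S_\tau\subset\R^4$ be the time $t$ slice of $S$ in normal coordinates, dilated by $(T-t)^{-1/2}$. The first bound in (\ref{hyp}) is used only in the next lemma. Its proof applies Morse theory in space-time, in the spirit of \cite{wh1}.

\begin{lem}\label{sep}
Let $S$ be a singular piece. For each large $\tau$ there are a component $U_\tau$ of $S_\tau\cap B_R$ and a singular piece $S'$ with $\Theta(S')\le\int_{U_\tau}\rho+o(1)$.
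\end{lem}

\begin{proof}
Let $t_1$ be the time in question and $\tau_1$ the corresponding value of $\tau$. Fix $h_1\in(h_0,h)$ and put
\[r(t)=2\sqrt{h_1(T-t)\log\tau},\qquad a=(\sqrt h-\sqrt{h_1})\sqrt{(T-t_1)\log\tau_1}.\]
Let $q=\dist(F,y_0)-r(t)-a$ on $\Sigma\times[t_1,T)$. We claim that
\begin{equation}\label{star}
q=0,\ \nabla q=0,\ \Hess q\text{ not negative definite}\ \Longrightarrow\ \partial_tq>0 .
\end{equation}
At such a point the radial unit vector $\nu$ is normal to $\Sigma_t$, and some unit tangent vector $e_1$ has $\langle A(e_1,e_1),\nu\rangle\ge-C/r(t)$. So $\langle H,\nu\rangle\ge-\min\{|H|,|A|\}-C/r(t)$. Since $-r'=(1-o(1))\sqrt{h_1\log\tau/(T-t)}$, (\ref{star}) follows from (\ref{hyp}).

Condition (\ref{star}) is open in the fine $C^2$ topology. Perturb $q$ by less than $a/2$, keeping (\ref{star}), so that $0$ is a regular value and $t$ is a Morse function on $\{q=0\}$ with no critical point at $t_1$. Consider $Z=\{q\le0\}$ and the sets $Z\cap\{t\le t_2\}$. As $t_2$ passes a critical point with $\partial_tq>0$, the homotopy type does not change. At a critical point with $\partial_tq<0$, a cell is attached whose dimension is the index of $\Hess q$, and this is two by (\ref{star}). Hence the components of $Z$ correspond bijectively to the finitely many components of its slice at $t_1$.

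Each component of $Z$ lies in $S$ or is disjoint from it, and defines a piece in the ball of radius $a/2$. One of the pieces in $S$ is singular; call it $S'$. After dilation, the initial slice of its component lies in one component $U_{\tau_1}$ of $S_{\tau_1}\cap B_R$. Apply the monotonicity formula to $S'$ on $[t_1,T)$ with a cut-off at scale $a$. The error is $o(1)$, because $a^2/(T-t_1)\to\infty$.
\end{proof}

From now on all geometric quantities of $S_\tau$ are Euclidean. By (\ref{hyp}) and the interior estimates, $|\nabla^jA|\le C_jK^{j+1}$ on $S_\tau\cap B_{3\tau}$. On this ball the dilated metric is Euclidean up to $O(\tau^2e^{-\tau})$ in each $C^j$. So $S_\tau$ has normal velocity $\phi$ up to $O(e^{-3\tau/4})$ in each $C^j$.

Gaussian integrals will tacitly contain a cut-off function of $|x|/\tau$, equal to one on $B_\tau$ and supported in $B_{2\tau}$. Its presence changes the formulas of \S2 and \S3 by $O(e^{-\tau})$. Errors of size $O(e^{-\tau/2})$ are called {\em negligible}. For a smooth function $\Phi$ on $\Omega$, (\ref{heat}) and Huisken's formula give, up to a negligible error,
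\begin{equation}\label{mono}
\frac d{d\tau}\int\Phi(u)\rho=-\int\big(\Hess\Phi(\nabla u,\nabla u)+\Phi(u)|\phi|^2\big)\rho .
\end{equation}
Taking $\Phi=1$ and $\Phi=\Phi_v$, we see that
\[D(\tau)=\int_{S_\tau}Q\rho\]
is integrable in $\tau$. By Lemma \ref{quant}, every piece has integer density.

{\em Fix a singular piece $S$ of least density $m$.} Then $2\le m\le\Theta$, and Lemma \ref{sep} gives
\begin{equation}\label{conn}
\int_{U_\tau}\rho\to m,\qquad\int_{S_\tau\setminus U_\tau}\rho\to0 .
\end{equation}
Our aim is to contradict the following lower bound.

\begin{lem}\label{lower}
For every $\beta>0$ we have $D\ge K^{-4-\beta}$ for all large $\tau$.
\end{lem}

\begin{proof}
Otherwise $\int_{B_{R+1}}Q\le K^{-4-\beta/2}$ along a sequence of times. The surface $KS_\tau$ has bounded geometry. On a unit disc in it over $B_{R+1}$, the field $Kx^\perp$ has $L^2$ norm at most $K^{-\beta/4}$ and $C^j$ norm at most $C_jKR$. Interpolation with $j$ large gives $K|x^\perp|\to0$ uniformly on $B_R$.

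At a critical point of $|x|^2$ we have $x=x^\perp$, so $\frac12\Hess|x|^2=g+A\cdot x$ is positive. Since $U_\tau$ is connected, it contains exactly one critical point, and $U_\tau\cap B_r$ is connected or empty for every $r$. Take $r=K^{-1-\beta/16}$. Since $rK\to0$, the area of $U_\tau\cap B_r$ is at most $(\pi+o(1))r^2$. For $r\le s\le R$, the monotonicity identity for area gives
\[s^{-2}\area(U_\tau\cap B_s)\le\pi+o(1)+Cr^{-4}\int_{B_R}Q=\pi+o(1).\]
Thus $\int_{U_\tau}\rho\le1+o(1)$, contrary to (\ref{conn}).
\end{proof}

\section{Asymptotics of singularities}

Define
\[G=\int\rho-m,\quad V=\min_{v\in\Omega}\int\Phi_v(u)\rho,\quad E=G+V,\quad P=\|\phi\|^2,\]
and write $E_-(\tau)=E(\tau-2)$. The function $V$ is locally Lipschitz. Derivatives in $\tau$ are understood almost everywhere.

\begin{lem}\label{basic}
We have $0<G\le CD$, $G=o(1/\tau)$, and
\begin{equation}\label{ode}
G'=-(1+o(1))P,\qquad-E'\asymp D,\qquad D\le C(\sqrt{PE}+P).
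\end{equation}
Each of $D,P,G,E$ is bounded below by a fixed power of $1/K$.
\end{lem}

\begin{proof}
Let $v$ be a minimizer. In (\ref{fl}) let $\psi$ be the gradient of $\Phi_v$ at $u$, viewed as a vector in $T_\gamma S^2$. Then
\[\gamma\cdot\psi=0,\quad\|\psi\|^2\le CV,\quad|\nabla\psi|\le C|\nabla\gamma|,\quad\nabla\gamma\cdot\nabla\psi\ge c|\nabla\gamma|^2.\]
This gives $D\le C(\sqrt{PV}+P)$, the negligible error being absorbed by Lemma \ref{lower}. In particular $P\ge K^{-11}$. The two derivatives now follow from (\ref{mono}), since $V'$ is the derivative of $\int\Phi_v\rho$ at a minimizer.

So $G$ decreases to zero, and $G(\tau)\ge\frac12\int_\tau^{\tau+1}P$. If $D$ is small, the integer in Lemma \ref{quant} is $m$ and $G\le CD$. Otherwise this inequality is trivial. Being decreasing and integrable, $G$ is $o(1/\tau)$.
\end{proof}

Negligible errors can henceforth be absorbed in any of these four quantities.

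\begin{lem}\label{sup}
Let $v$ be a minimizer at time $\tau-2$. At time $\tau$ we have $\|u-v\|^2\le CE_-$ and, on $B_{R+1}$,
\[|u-v|^2+K^{-2}|\nabla u|^2\le Ce^{(|x|+1)^2/4}E_- .\]
\end{lem}

\begin{proof}
The first bound follows from (\ref{mono}). Along the original flow, $\Phi_v(u)$ is a subsolution of the heat equation, up to errors that are negligible after dilation. By Huisken's weighted formula, its value at $(y,t')$ is at most its integral against the backward heat kernel $\rho_{y,t'}$ at an earlier time $t$. Completing the square,
\[\rho_{y,t'}(\cdot,t)\le\frac{T-t}{t'-t}\exp\Big(\frac{|y|^2}{4(T-t')}\Big)\rho_{0,T}(\cdot,t).\]
Taking $t$ to correspond to $\tau-2$, we get $|u-v|^2\le Ce^{|x|^2/4}E_-$ on $B_{R+2}$ at all times in $[\tau-1,\tau]$. Finally, (\ref{heat}) is a linear parabolic system for $u-v$ with first order coefficients $O(K)$. The interior estimate at scale $c/K$ bounds the gradient.
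\end{proof}

We next show that every value of $u$ is almost attained on a set of definite area.

\begin{lem}\label{range}
Let $p\in S_\tau$ lie over $y$, with $|y|\le R$, and put $\kappa=e^{(|y|+1)^2/4}$. If $\kappa D\le c$, then $\{|u-u(p)|\le\ell\}\cap B_1(y)$ has area at least $c_0$ for
\begin{equation}\label{ra}
\ell^2=C\kappa\sqrt\tau D .
\end{equation}
If moreover $|y|\ge\sigma$ for a fixed $\sigma\in(0,1]$, the same holds for large $\tau$ with
\begin{equation}\label{rb}
\ell^2=C\kappa(D\log\tau+\sqrt\tau P)+E_-/\tau .
\end{equation}
\end{lem}

\begin{proof}
Choose a dyadic radius $r_0\asymp K^{-4}$. The intrinsic disc of radius $r_0$ about $p$ has area at least $r_0^2$. On it $|u-u(p)|\le CK^{-3}\le C\sqrt D$. Apply Lemma \ref{growth} from radius $r_0$ to radius $1$. This takes $O(\sqrt\tau)$ steps and gives (\ref{ra}).

For (\ref{rb}) choose a dyadic radius $r_1\asymp\tau^{-3/\beta_0}$. By Lemma \ref{sup} we may take $\zeta^2=C\tau E_-$ in Lemma \ref{morrey}. Hence
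\[\int_{B_{r_1}(y)}|\nabla u|^2\le C\kappa P+C_\sigma\tau^{-3}(\kappa D+\tau R^2E_-).\]
Apply Lemma \ref{growth} from $r_0$ to $r_1$, in $O(\sqrt\tau)$ steps, with this energy bound. Then apply it from $r_1$ to $1$, in $O(\log\tau)$ steps, with the energy bound $C\kappa D$.
\end{proof}

Suppose the lemma holds with the same $\ell$ at all points of $X\subset\overline B_s$, $s\ge1$. Values of $u$ more than $2\ell$ apart give disjoint subsets of $B_{s+1}$. So
\begin{equation}\label{cover}
u(X)\text{ is covered by }Cs^2\text{ discs of radius }2\ell .
\end{equation}
A similar counting argument appears in the appendix of \cite{ne}.

This leads to test functions. For a compact set $X\subset S_\tau$ and $a=1,2,3$, let $\chi_a(s)$ be the measure of $\gamma_a(X)\cap(-\infty,s]$. Let $\psi^X_a$ be $\chi_a(\gamma_a)$ minus its Gaussian mean, and let $\ell_X$ be the largest of the measures of the sets $\gamma_a(X)$. For $\psi=\psi^X$ we have $|\psi|\le C\ell_X$. Almost everywhere $\nabla\gamma\cdot\nabla\psi=|\nabla\psi|^2$, and $\nabla\psi=\nabla\gamma$ on $X$. Along any sequence of times with $\ell_X\to0$, (\ref{fl}) therefore gives
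\begin{equation}\label{test}
\int_X|\nabla\gamma|^2\rho\le\|\nabla\psi\|^2\le\sqrt P\big(\|\psi\|+C\|\nabla\psi\|\big)+o(D),
\end{equation}
and consequently
\begin{equation}\label{test2}
\int_XQ\rho\le C(\ell_X\sqrt P+P)+o(D).
\end{equation}

\begin{lem}\label{loj}
For every $\eps>0$ there is $C_\eps$ such that $G\le\eps D+C_\eps\sqrt\tau P$ for large $\tau$.
\end{lem}

\begin{proof}
We need only consider times with $D\le G/\eps=o(1/\tau)$. By (\ref{excess}) with $\sigma$ small, $G\le\frac\eps2D+C\int_XQ\rho$, where $X=\overline B_{1/\sigma}$. By (\ref{ra}) and (\ref{cover}), $\ell_X^2\le C_\sigma\sqrt\tau D\to0$. Now use (\ref{test2}) and Young's inequality.
\end{proof}

The main result of this section says that the excess of area controls the variance. This is where $h<1$ is essential.

\begin{pro}\label{freq}
For large $\tau$, $G\ge cE/\sqrt\tau$.
\end{pro}

\begin{proof}
Let $N=G/E$. By (\ref{ode}), $N'\le-P/(2E)+C_1GD/E^2$. We claim that there is $c_1>0$ such that $4C_1GD\le PE$ whenever $\sqrt\tau N\le c_1$.

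Suppose first that $G\le2\eps D$. By (\ref{ode}), either $D^2\le CPE$, and then $GD\le C\eps PE$, or $D\le CP$, and then $GD\le CNPE$. Suppose next that $G>2\eps D$. Lemma \ref{loj} gives $G\le2C_\eps\sqrt\tau P$, so
\[GD\le\frac{G^2}{2\eps}\le\frac{C_\eps}\eps\sqrt\tau N\,PE.\]
The claim follows by choosing $\eps$ and then $c_1$. Since $G\le CD$, we obtain
\begin{equation}\label{N}
N'\le-\frac P{4E}\le-cN^2\qquad\text{whenever }\sqrt\tau N\le c_1 .
\end{equation}

Suppose $\sqrt\tau N<c_1$ at one sufficiently large time. By (\ref{N}) this persists, and $N\le C/\tau$. Then (\ref{N}) and (\ref{ode}) give
\[\int_s^{2s}\frac PE\,d\tau\le\frac Cs,\qquad\log\frac{E(s)}{E(2s)}\asymp\int_s^{2s}\frac DE\,d\tau\le C .\]
So there is a sequence of times $\tau\to\infty$ at which
\[P\le CE/\tau^2,\qquad D\le CE/\tau,\qquad E_-\le2E .\]

At these times Lemma \ref{range} applies on all of $B_R$, because $\kappa\le\tau^{h+o(1)}$. On $B_1$ it gives $\ell^2\le CE/\sqrt\tau$ by (\ref{ra}). On $B_R\setminus B_1$ it gives $\ell^2\le\tau^{h-1+o(1)}E$ by (\ref{rb}). By (\ref{cover}), $u(U_\tau)$ is covered by $O(\log\tau)$ discs of radius $\tau^{-c}\sqrt E$. This set is connected. Hence $|u-v'|=o(\sqrt E)$ on $U_\tau$ for some $v'\in\Omega$.

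Let $v$ be as in Lemma \ref{sup}. Then $|v-v'|^2\le CE$, and (\ref{moment}) gives $\||x|(u-v')\|^2\le CE$. For each fixed $s$, Lemma \ref{sup} and (\ref{conn}) now show that
\[\int_{S_\tau\setminus U_\tau}|u-v'|^2\rho\le o(E)+CE/s^2 .\]
Therefore $V=o(E)$. But also $G\le CD=o(E)$, which contradicts $E=G+V>0$.
\end{proof}

\section{Rate of convergence}

Let $\lambda=4\sin^2\frac\pi{2m}$, the first positive eigenvalue of the Laplacian of a path with $m$ vertices. Thus
\begin{equation}\label{path}
\lambda\sum_{i=1}^ms_i^2\le\sum_{i=1}^{m-1}(s_{i+1}-s_i)^2\qquad\text{whenever }\sum s_i=0 .
\end{equation}
Since $m\le\Theta$, we have $\lambda>4k^2$. We now find the constant in Lemma \ref{loj} at the times when the decay is slow.

\begin{pro}\label{sharp}
Fix $\Lambda$. Along any sequence of times $\tau\to\infty$ at which
\begin{equation}\label{slow}
D\le\Lambda G,\qquad P\le\Lambda G/\sqrt\tau,\qquad E_-\le2E,
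\end{equation}
we have $G\le(2k/\lambda+o(1))\sqrt\tau P$.
\end{pro}

\begin{proof}
We may pass to subsequences freely. By Lemma \ref{basic} and Proposition \ref{freq},
\[G\asymp D,\qquad P\le CD/\sqrt\tau,\qquad E_-\le C\sqrt\tau D\to0 .\]
By Lemma \ref{sup}, we may assume that $\gamma$ converges to a constant $e$ uniformly on bounded sets.

{\em Step 1: the energy sits at the origin.} Fix $\sigma\le\frac12$ and let $X=\{\sigma\le|x|\le1/\sigma\}$. By (\ref{rb}) and (\ref{cover}), $\ell_X^2\le C_\sigma D\log\tau$. So (\ref{test2}) gives $\int_XQ\rho=o(D)$. By (\ref{jac}) and Lemma \ref{stokes}, $\int_{B_\sigma}|H|^2\le\int_{B_\sigma}|\nabla\gamma|^2+o(D)$. Let $\psi$ be the test function of the set $\overline B_\sigma$. By (\ref{ra}) and (\ref{cover}), $|\psi|^2\le C\sqrt\tau D$. Now (\ref{excess}) and (\ref{test}) give
\begin{equation}\label{two}
G\le\tfrac12\|\nabla\psi\|^2+C\sigma^2D+o(D),\qquad\|\nabla\psi\|^2\le\sqrt P\,\|\psi\|+o(D).
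\end{equation}
We shall prove that
\begin{equation}\label{poin}
\|\psi\|^2\le\frac{4k}\lambda e^{\sigma^2/4}\sqrt\tau\,\|\nabla\psi\|^2+o(\sqrt\tau D).
\end{equation}
With (\ref{two}) this yields $G\le(2k/\lambda)e^{\sigma^2/4}\sqrt\tau P+C\sigma^2D+o(D)$. Since $\sigma$ is arbitrary, the proposition follows.

{\em Step 2: the limiting values.} Fix a component of $\psi$ and put $w=\psi_a/(\sqrt\tau D)^{1/2}$. Then $w$ is bounded, has mean zero, and $\|\nabla w\|^2\le\tau^{-1/2}$. We may assume that the distribution of $w$ under the Gaussian measure converges to a measure of mass $m$ on $\R$.

For almost every $s$, the coarea formula and Fatou's lemma give a subsequence along which $\int_{\{w=s\}}\rho\to0$. The currents $\{w<s\}$ then subconverge to a locally integral cycle. Since $\gamma\to e$, this cycle is calibrated by $\omega_e$ and the area measures converge. Since $\|x^\perp\|\to0$, it is a cone. Integral cycles calibrated by a K\"ahler form are holomorphic chains \cite{ki}, so it is a sum of complex lines with integer multiplicities. Its Gaussian area is thus an integer.

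Hence the limiting distribution is a sum of unit masses at points $s_1\le\dots\le s_m$. We have $\sum s_i=0$ and $\|w\|^2\to\sum s_i^2$.

By (\ref{rb}), each value of $w$ on $\partial B_\sigma$ is attained up to $o(1)$ on a subset of $B_2$ of area at least $c_0$. So these values lie within $o(1)$ of $\{s_1,\dots,s_m\}$. On the other hand, $\chi_a$ maps $\gamma_a(\overline B_\sigma)$ onto the whole range of $\chi_a$. Therefore $w(\overline B_\sigma)$ is an interval containing all values of $w$.

{\em Step 3: the resistance of a neck.} Let $I$ be a compact interval in a gap $(s_i,s_{i+1})$. For large $\tau$, every $s\in I$ is attained in $B_\sigma$ and none is attained on $\partial B_\sigma$. For almost every $s\in I$, the set $\Gamma_s=\{w=s\}\cap B_\sigma$ is a regular level set of $\gamma_a$, and so a union of closed curves. Orient it as the boundary of $\{w<s\}$. Let $L(s)$ be its length and $\alpha(s)$ the integral over it of a primitive of $\omega_e$.

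By Stokes' theorem, $\alpha(s')-\alpha(s)$ is $1+o(1)$ times the area of $\{s<w<s'\}\cap B_\sigma$. In particular $\alpha$ is increasing, with total variation at most $C$. The isoperimetric inequality for symplectic area, the Schwarz inequality and the coarea formula give
\begin{equation}\label{iso}
4\pi|\alpha(s)|\le L(s)^2\le(1+o(1))\,\alpha'(s)\int_{\Gamma_s}|\nabla w| .
\end{equation}

By Lemma \ref{sup}, $|\nabla w|\le CK$ on $B_1$. So each $s\in I$ is attained up to $C/\tau$ on an intrinsic disc of radius $(\tau K)^{-1}$. This disc cannot meet $\partial B_\sigma$. It follows that the set of $s\in I$ with $|\alpha(s)|\le(\tau K)^{-2}$ has length $O(1/\tau)$. Over the rest of $I$,
\[\int\frac{\alpha'}{4\pi|\alpha|}\,ds\le\frac2{4\pi}\log(C\tau^2K^2)=(1+o(1))\frac{k\sqrt\tau}\pi .\]
By (\ref{iso}) and the Schwarz inequality,
\[|I|^2\le(1+o(1))\frac{k\sqrt\tau}\pi\int_{B_\sigma\cap\{w\in I\}}|\nabla w|^2 .\]
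On $B_\sigma$ we have $\rho\ge e^{-\sigma^2/4}/(4\pi)$. Sum over the gaps and let the intervals exhaust them. We get
\[\sum(s_{i+1}-s_i)^2\le4ke^{\sigma^2/4}\liminf\sqrt\tau\,\|\nabla w\|^2 .\]
With (\ref{path}), this proves (\ref{poin}) for each component of $\psi$.
\end{proof}

\noindent{\em Proof of Proposition \ref{main}.}
Choose $b$ and $\eps>0$ with $4k(1+3\eps)<b<\lambda/k$. Consider
\[\Psi(\tau)=\log G+\eps\log E+\eps\int_{\tau-2}^\tau\log E(s)\,ds .\]
Each term is decreasing. We claim that $\Psi'\le-b/(2\sqrt\tau)$ for large $\tau$.

If $D>\Lambda G$, then $(\log E)'\le-c\Lambda/\sqrt\tau$ by Proposition \ref{freq}. If $P>\Lambda G/\sqrt\tau$, then $(\log G)'\le-\Lambda/(2\sqrt\tau)$. We fix $\Lambda$ so large that the claim holds in these two cases. If $E_->2E$, the third term has derivative at most $-\eps\log2$. At all remaining times (\ref{slow}) holds, and Proposition \ref{sharp} proves the claim.

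Since $\Psi\ge(1+3\eps)\log G$, we conclude that
\[\int_\tau^{\tau+1}D\le CE\le C\sqrt\tau\,G\le C\sqrt\tau\exp\Big(-\frac{b\sqrt\tau}{1+3\eps}\Big).\]
As $b/(1+3\eps)>4k$, this contradicts Lemma \ref{lower}.\hfill q.e.d.

\medskip
Now we prove Theorems A and B.

\stated{Theorem A}{At every singular point of the mean curvature flow of a closed symplectic surface in a four-dimensional K\"ahler-Einstein manifold, (\ref{alt1}) or (\ref{alt2}) holds.}

\begin{proof}
By \cite[Theorem A and its proof]{wa}, $*\omega\ge2\delta>0$ on $\Sigma\times[0,T)$. Choose normal coordinates with $\omega(y_0)=\omega_1$. Then $\gamma_1\ge\delta$ near $y_0$. Apply Lemma \ref{adm} and Proposition \ref{main}.
\end{proof}

\stated{Theorem B}{The same holds for a closed Lagrangian surface in a Calabi-Yau four-manifold if the Lagrangian angle $\theta$ has a bounded continuous real branch near the singular point.}

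\begin{proof}
Choose normal coordinates in which the K\"ahler form at $y_0$ is $\omega_3$ and the holomorphic volume form is $\omega_1+i\omega_2$. Near $y_0$ the map $\gamma$ is uniformly close to $(\cos\theta,\sin\theta,0)$. So it lifts to a rectangle as in Lemma \ref{adm}, and Proposition \ref{main} applies. In the zero Maslov class $\theta$ solves the heat equation on $\Sigma$, and is therefore bounded.
\end{proof}

\section{Examples}

We recall the Gibbons-Hawking ansatz; see \cite{lo1,lo2}. Let $(\xi,y,z)$ be coordinates on $\R^3$ and fix a small $\eps>0$. Let $W$ be the sum of $1/(2|\cdot-q|)$ over the three poles $q=0$ and $q=(\pm1,\eps,0)$. There is a complete hyperk\"ahler manifold $M$ with a circle action, quotient $\R^3$, and metric $Wg_{\R^3}+W^{-1}\vartheta^2$, where $\vartheta$ is a connection form. The fixed points lie over the poles.

A smooth graph $y=f(\xi)$, $|\xi|\le1$, in the plane $z=0$, with $f(\pm1)=\eps$ and $f(0)\ne0$, lifts to an embedded sphere. This sphere is Lagrangian for one K\"ahler form, with angle $\arctan f_\xi$. For another K\"ahler form it has $*\omega=(1+f_\xi^2)^{-1/2}>0$. Its mean curvature flow is
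\begin{equation}\label{gh}
W(\xi,f,0)\,f_t=(\arctan f_\xi)_\xi .
\end{equation}

\stated{Theorem C}{The flow starting from $f=\eps(2\xi^2-1)$ has one singular point, of density two, and satisfies $(T-t)\max|H|^2\to0$ and $\log((T-t)\max|A|^2)\sim\sqrt{2\tau}$. There is also a flow as in Theorem B for which (\ref{alt2}) fails and equality holds in (\ref{alt1}).}

\begin{proof}
Write $p=f_\xi$, $d(t)=-f(0,t)$, $s=T-t$ and $\delta=d/s$. The function $f$ stays even. The maximum principle for $*\omega$ and for $f_t$ gives $|p|\le4\eps$ and $f_t,p_\xi\ge0$. While the flow is smooth, $d>0$. Integrating (\ref{gh}),
\begin{equation}\label{swept}
\int_{t_1}^{t_2}\arctan p(\xi,t)\,dt=\int_0^\xi\int_{f(\xi',t_1)}^{f(\xi',t_2)}W\,dy\,d\xi' .
\end{equation}

{\em Step 1: the singularity.} Since $p(1,t)\ge\eps$ and $W$ is locally integrable in the plane, (\ref{swept}) shows that the maximal time $T$ is finite. Away from the poles, (\ref{gh}) is uniformly parabolic. Near the two end points the sphere is a graph of slope $O(\eps)$, and is regular by \cite{wh2}. So $d\to0$, and the only singular point lies over the origin.

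If $d(t_1)\ge2d(t_2)$, then (\ref{swept}) with $\xi=d(t_1)$ gives $d(t_1)\le C\eps(t_2-t_1)$. Thus in all cases
\begin{equation}\label{dist}
d(t_1)\le2d(t_2)+t_2-t_1,\qquad d\le s .
\end{equation}
As $r\to0$, the functions $f(r\xi,T+rt)/r$ therefore subconverge locally uniformly, and smoothly on $\{\xi\ne0,\ t\le0\}$. By the monotonicity formulas of \cite[\S5]{wa}, the limit flow has $H=x^\perp=0$. So the limit is $a|\xi|$ for a constant $a$, and (\ref{swept}) forces $a=0$. The $\xi$-axis lifts to two transverse planes. Hence $\Theta=2$, $\delta\to0$, and
\[\mu(r)=\sup\{p(r,t):T-r\le t<T\}\to0\quad\text{as }r\to0 .\]

{\em Step 2: the slope is almost constant.} We have $p_t=(\kappa p_\xi)_\xi$ with $\kappa=1/(W(1+p^2))$, and for $0\le\xi\le\frac12$,
\begin{equation}\label{kap}
|\kappa-2\xi|\le C(d+\xi p+\xi^2).
\end{equation}
The Harnack inequality gives $p(r/2,T-r/2)\ge c\,p(r,T-r)>0$. So $r^{-n}\mu(r)\to\infty$ for some $n$. Fix a small $r_0$, and call $r$ good if $\mu(r')\le2(r'/r)^n\mu(r)$ for $r\le r'\le r_0$. There are arbitrarily small good $r$.

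Along any good sequence $r\to0$, the functions $p(r\xi,T+rt)/\mu(r)$ subconverge on $\{\xi>0,\ t\le0\}$ to a solution of $p_t=(2\xi p_\xi)_\xi$. This is the radial heat equation in the plane, with radius $\sqrt{2\xi}$. The limit is bounded near the origin and extends across it. It is ancient, nonnegative and of polynomial growth, so it is constant, and the constant is one. Thus $\mu(r/2)/\mu(r)\to1$, and $r/2$ is good whenever $r$ is good and small. By induction over dyadic scales, as $s\to0$,
\begin{equation}\label{const}
p(s\xi,T+st')/\mu(s)\to1
\end{equation}
locally uniformly on $\{\xi>0,\ t'\le0\}$. The left side is at most $C(1+\xi)^n$ for $-1\le t'<0$ and $s\xi\le r_0$.

{\em Step 3: the rate.} Let $\Phi=e^{-\xi/2s}/(2s)$ and $I=\int_0^\infty\chi\,p\,\Phi\,d\xi$, where $\chi$ is a fixed cut-off function supported in $[0,r_0)$ and equal to one near $0$. By (\ref{const}), $I\sim\mu(s)\ge s^n$.

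Apply (\ref{swept}) on $[t,T]$ with $\xi=s$. The left side is $(1+o(1))sI$. By (\ref{const}) and $W\le C/\xi'$, the part of the right side between $f(\xi',t)+d$ and $f(\xi',T)$ is $o(sI)$. Since the slope tends to zero, the remaining part is
\[(1+o(1))\int_0^s\int_0^d\frac{dy\,d\xi'}{2\sqrt{\xi'^2+y^2}}=(1+o(1))\frac d2\log\frac1\delta .\]
Therefore
\begin{equation}\label{I}
I\sim\frac\delta2\log\frac1\delta .
\end{equation}
Since $\Phi_t=-(2\xi\Phi_\xi)_\xi$ and $p_t=(f_t)_\xi$, integration by parts gives
\[\frac{dI}{d\tau}=-\frac12f_t(0,t)+\frac12\int\chi(\kappa-2\xi)p_\xi\Phi\,d\xi+O(e^{-c/s}).\]
By (\ref{kap}), $p_\xi\ge0$ and the growth bound in Step 2, the integral is $O(I(\delta+I+s))$. By (\ref{I}) and $I\ge cs^n$, the last two terms are $o(\delta)$. Also $f_t(0,t)=\delta-d\delta/d\tau$. Hence
\[\frac d{d\tau}\Big(I-\frac\delta2\Big)=-(1+o(1))\frac\delta2 .\]
Put $\ell=-\log(I-\delta/2)$. By (\ref{I}), $\ell\sim\log(1/\delta)$ and $\ell\,d\ell/d\tau\to1$. So $\log(1/\delta)\sim\sqrt{2\tau}$.

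{\em Step 4: the curvature.} Consider a point of the curve with $q=|\xi|+d$ small. By (\ref{dist}), the curve stays at distance comparable to $q$ from the origin on the cylinder $|\xi'-\xi|\le q/2$, $t-q\le t'\le t$. Interior estimates and scaling give
\[|A|^2\le C/q,\qquad|H|^2\le Cq\,p_\xi^2\le C\mu(C(q+s))^2/q .\]
For $q\ge s$ the last expression is $o(1/s)$ uniformly, because $\mu(r)\to0$. For $q\le s$ it is at most $CI^2/d$, which is $o(1/s)$ by (\ref{I}). By symmetry, the orbit over $\xi=0$ is a closed geodesic of $\Sigma_t$. Its length is comparable to $\sqrt d$, so $\max|A|^2\ge c/d$. Thus $(T-t)\max|A|^2\asymp1/\delta$, and the first assertion follows.

{\em Step 5: the second example.} Angenent and Vel\'azquez \cite{av} prove that there are closed locally convex plane curves with one double point whose inner loop contracts to a cusp under curve shortening, with maximal curvature $(1+o(1))\sqrt{\log\tau/(T-t)}$. Take the product of such a curve with a closed geodesic in a flat two-torus. This is a Lagrangian flow with $|H|=|A|$. After cutting the outer loop at a point away from the cusp, the Lagrangian angle has a bounded real branch. The left side of (\ref{alt1}) equals one and the left side of (\ref{alt2}) equals zero.
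\end{proof}

\end{document}
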